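\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, margin={1.2in}]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LA}{\mathcal{L}_{\mathrm{A}}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PAI}{\mathrm{PAI}}
\newcommand{\UTB}{\mathrm{UTB}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\stmt}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\cond}[1]{\par\smallskip\noindent$(#1)$~}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Indiscernibles, satisfaction classes, and bounded induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Enayat proved that a nonstandard model of $\PA$ carries an inductive partial satisfaction class exactly when it expands to $\PAI$, the theory of an unbounded set $I$ of order indiscernibles with full induction. We strengthen this equivalence in two ways. Let $\PAI_0$ be the fragment of $\PAI$ in which induction involving $I$ is available only for bounded formulae.\medskip

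\noindent\textbf{Theorem A.} \textit{For every model $\M$ of $\PA$, countable or not, these conditions are equivalent: $(i)$ $\M$ is nonstandard and carries an inductive partial satisfaction class; $(ii)$ $\M$ expands to $\PAI_0+\BS_1(I)$; $(iii)$ $\M$ is recursively saturated and expands to $\PAI_0$.}\medskip

\noindent Neither recursive saturation nor bounded induction can be removed from $(iii)$. The proof also gives:\medskip

\noindent\textbf{Corollary.} \textit{A model of $\PA$ of uncountable cofinality expands to $\PAI$ iff it expands to $\PAI_0$.}\medskip

\noindent\textbf{Theorem B.} \textit{$\PAI$ is definitionally equivalent to $\UTB(c)$, the theory of uniform Tarski biconditionals with a nonstandard constant, by definitions that leave arithmetic unchanged.}\medskip

\noindent Theorem A answers Enayat's two questions on fragments of $\PAI$. Theorem B refutes his conjecture that neither of the two theories is a retract of the other.
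\end{abstract}

\heading{1.~INTRODUCTION}

The main theorem of Enayat \cite{E} says that a nonstandard model of $\PA$ expands to $\PAI$ iff it carries an inductive partial satisfaction class. The passage from satisfaction classes to indiscernibles goes back to Kossak \cite{K}. For countable models both conditions amount to recursive saturation, but in general they are stronger. This paper determines how much induction the theorem needs, and how close the correspondence between the two kinds of expansion can be made.\medskip

Both issues are raised in \cite{E}.\footnote{Item numbers refer to the arXiv version of December 2022.} Let $\PAI_n$ be the fragment of $\PAI$ with $\Sigma_n(I)$-induction. Theorem 6.2 of \cite{E} produces models, of countable cofinality, that expand to $\PAI_0$ but not to $\PAI$. Questions 6.4 and 6.5 ask for similar separations at higher levels. We show that there are none, and that a model of $\PAI_0$ fails to carry an inductive partial satisfaction class only if it has countable cofinality and its arithmetical part is not recursively saturated. Question 5.12 asks whether one of $\PAI$ and $\UTB(c)$ is a retract of the other, and a negative answer is conjectured. We show that the two theories are definitionally equivalent.\medskip

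The closest earlier result on recovering induction is due to \L e\l yk and Wcis\l o \cite{LW}: every full compositional truth predicate defines an inductive partial one (see also \cite{KW}). That argument starts from Tarski's clauses for nonstandard formulae. In $\PAI_0$ the difficulty is to obtain such clauses at all. Overspill supplies them only on bounded intervals, and the level at which they hold may sink towards the standard cut as the interval grows. We use this descent as a clock that governs the construction of a different satisfaction class.\medskip

Sections 2 and 3 contain the tools. A longer form of Theorem A is proved in Section 4, and Theorem B in Section 5. Section 6 shows that both theorems fail for full satisfaction classes. There the fragments form a strict hierarchy, and Enayat's conjectured answer to his Question 5.11 is correct.

\heading{2.~PRELIMINARIES}

Throughout, $\M$ is a model of $\PA$ in the arithmetical language $\LA$, with universe $M$ and standard cut $\omega$. Definitions may use parameters unless we say otherwise.

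\heading{2.1.~Classes}

\stmt{2.1.1.~Definition.} Sets, sequences and functions that are coded in $\M$ are called \textit{$\M$-finite}, and are identified with their codes. A code is at least as large as its members, coordinates or subexpressions. The pairing function increases in each argument, the numeral $\dot x$ has code at least $x$, and $0$ codes no formula.

\stmt{(a)} A relation on $M$ is \textit{piecewise coded}, or a \textit{class}, if its restriction to each interval $[0,b]$ is $\M$-finite. (The traditional phrase ``satisfaction class'' does not imply this property.)

\stmt{(b)} $X\subseteq M$ is \textit{inductive} if $(\M,X)$ satisfies $\PA(X)$, that is, induction for all $\LA(X)$-formulae. $\IS_n(X)$ and $\BS_n(X)$ are induction and collection for $\Sigma_n(X)$-formulae.\medskip

We use the following standard facts without further comment.

\begin{itemize}
\item $X$ is a class iff $(\M,X)$ satisfies $\Delta_0(X)$-induction (Kossak; see \cite[Theorem 2.1.2]{E}). It is inductive iff every relation definable in $(\M,X)$ is a class.
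\item A relation is a class if each of its bounded parts can be defined in $\M$ from bounded parts of finitely many classes. In particular, classes are closed under Boolean operations, bounded quantification, and substitution of definable functions.
\item A nonempty class has a least element, and a greatest one if it is bounded. Hence overspill applies to classes.
\end{itemize}

\stmt{2.1.2.~Lemma.} \textit{Let $P\neq\varnothing$ and $\lhd$ be classes, and suppose that for each $p\in P$ there is $q\in P$ with $p<q$ and $p\lhd q$. Then there is an unbounded class $C\subseteq P$, definable in $(\M,P,\lhd)$, such that $p\lhd q$ whenever $p<q$ are consecutive elements of $C$.}

\stmt{Proof.} For $p\in P$ let $f(p)$ be the least such $q$. The graph of $f$ is a class. Let $C$ consist of the terms of the $\M$-finite sequences that begin with $\min P$ and proceed by applying $f$. Below any $b$ these sequences depend only on the $\M$-finite set $f\cap[0,b]^2$. So $C$ is a class, and induction in $\M$ shows that of any two such sequences one extends the other. Thus $f$ is the successor function of $C$. Having no greatest element, $C$ is unbounded.\eop

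\heading{2.2.~Satisfaction and truth}

\stmt{2.2.1.~Definition.} Formulae are built with $\neg,\vee,\exists$. An \textit{instance} is a pair $\langle\varphi,a\rangle$, where $\varphi$ is an $\LA$-formula in the sense of $\M$ and $a$ is an $\M$-finite assignment to exactly its free variables. Larger assignments are tacitly restricted. It is an \textit{$e$-instance} if $\varphi\leq e$.

\stmt{(a)} A set $S$ \textit{obeys Tarski's clause} at $\langle\varphi,a\rangle$ if membership of this instance in $S$ is determined as follows: by its truth value, if $\varphi$ is atomic; by the truth table, if $\varphi$ is a negation or a disjunction; and, if $\varphi=\exists v\,\psi$, by the existence of a \textit{witness}, that is, a $w$ with $\langle\psi,a[v:=w]\rangle\in S$.

\stmt{(b)} $S$ is a \textit{partial satisfaction class} if it obeys Tarski's clause at all instances of standard formulae, an \textit{$e$-satisfaction class} if it does so at all $e$-instances, and a \textit{full satisfaction class} if it does so at all instances. If $\theta$ has one free variable, $\theta^S$ denotes $\{x:\langle\theta,x\rangle\in S\}$.

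\stmt{(c)} $\varphi^\circ(v_0)$ is the formula, obtained primitive recursively from $\varphi$, which says that $\varphi$ holds under the assignment given by the second coordinate of $v_0$.

\stmt{(d)} $\UTB(c)$ consists of $\PA(T)$, the axioms $c>n$ for $n\in\omega$, and the axioms $\forall x\,(\varphi(x)\leftrightarrow\varphi(\dot x)\in T)$ for the $\LA$-formulae $\varphi$ with one free variable. $\CT(c)$ replaces the last scheme by the axiom that $T$ is a set of sentences satisfying the compositional truth conditions.\medskip

A partial satisfaction class agrees with satisfaction in $\M$ on standard formulae. A nonstandard model with an inductive partial satisfaction class is recursively saturated, by overspill \cite[Chapter 15]{Kaye}.

\heading{2.3.~Indiscernibles}

\stmt{2.3.1.~Definition.} $\PAI^-$ is $\PA$ together with axioms saying that $I$ is unbounded, and that increasing tuples from $I$ of the same length satisfy the same parameter-free $\LA$-formulae. Put $\PAI_n=\PAI^-+\IS_n(I)$ and $\PAI=\PAI^-+\PA(I)$.

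\stmt{2.3.2.~Theorem.} (Enayat \cite[Theorems 3.5(b) and 4.6, with its proof]{E})

\stmt{(a)} \textit{If $X$ is an inductive partial satisfaction class on a nonstandard $\M$, then $(\M,J)\models\PAI$ for some $J$ definable in $(\M,X)$.}

\stmt{(b)} \textit{If $(\M,J)\models\PAI$ and $j\in J$, then the elements of $J$ above $j$ are indiscernible for formulae with parameters below $j$.}

\stmt{2.3.3.~Theorem.} (Ramsey's theorem in $\PA$; see \cite[Section II.1]{HP}) \textit{There is a recursive sequence of parameter-free formulae $\theta_0,\theta_1,\dots$ that defines a decreasing sequence of unbounded sets in every model of $\PA$, the $n$-th set being indiscernible for all formulae with code at most $n$.}

\heading{2.4.~Interpretability}

\stmt{2.4.1.~Definition.} Let $U$ and $V$ be extensions of $\PA$ in larger languages.

\stmt{(a)} $U$ and $V$ are \textit{definitionally equivalent over $\PA$} if fixed parameter-free formulae define, for every $\M$, mutually inverse maps between the expansions of $\M$ to $U$ and the expansions of $\M$ to $V$.

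\stmt{(b)} $U$ is a \textit{retract} of $V$ if, by fixed interpretations, each $\mathcal A\models U$ interprets a model of $V$, which in turn interprets a model that is isomorphic to $\mathcal A$ by a map uniformly definable in $\mathcal A$.\medskip

Definitionally equivalent theories are bi-interpretable, and each is a retract of the other.

\heading{3.~THE BASICS OF SPREAD CLASSES}

The only property of indiscernibles that we need in order to build a satisfaction class is their rate of growth. This section relates that property to piecewise coded partial satisfaction classes.

\stmt{3.1.~Definition.}

\stmt{(a)} Write $x\ll y$ if $f(x)<y$ for every parameter-free definable function $f$. The model $\M$ is \textit{tall} if for each $x$ there is $y$ with $x\ll y$. A set $I$ is \textit{spread} if it is unbounded and $i\ll j$ for all $i<j$ in $I$.

\stmt{(b)} Let $S$ be an $e$-satisfaction class. We say that $y$ is \textit{$e$-far} from $x$ (for $S$) if $x<y$ and every $e$-instance $\langle\exists v\,\psi,a\rangle\in S$ whose assignment has values at most $x$ has a witness below $y$.

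\stmt{(c)} Let $\langle\varphi,a\rangle$ be an instance and $z_1,\dots,z_r$ an $\M$-finite sequence, where $r$ is at least the quantifier depth of $\varphi$. Then $\Val(\varphi,a;z_1,\dots,z_r)$ says that $\varphi$ holds under $a$ when each quantifier lying in the scope of exactly $k-1$ others is restricted to numbers below $z_k$. This relation is $\Delta_1$ in $\PA$, since satisfaction for bounded formulae is.

\begin{itemize}
\item Recursively saturated models are tall, and tall models are nonstandard. An unbounded set $I$ of indiscernibles is spread, because $f(i)<j$ holds for some pair $i<j$ from $I$ and therefore for all.
\item For standard $n$, true satisfaction on $n$-instances is a parameter-free definable $n$-satisfaction class. Let $F_n(x)$ be the least number that is $n$-far from $x$ for it. Then $F_n(x)$ is nondecreasing in $n$ and in $x$, and $x\ll y$ iff $F_n(x)\leq y$ for all $n\in\omega$. The formula $F_n(x)\leq y$ depends primitive recursively on $n$.
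\end{itemize}

The next lemma is the device of Paris and Harrington \cite{PH}, essentially in the form used in \cite[Theorem 4.1]{E}.

\stmt{3.2.~Lemma.} \textit{Let $S$ be a piecewise coded $e$-satisfaction class, and let $z_0<\dots<z_r$ be an $\M$-finite sequence in which each term is $e$-far from the preceding one. If $\varphi\leq e$ has quantifier depth at most $r$ and the values of $a$ are at most $z_0$, then}
\[
\langle\varphi,a\rangle\in S\iff\Val(\varphi,a;z_1,\dots,z_r).
\]
\textit{In particular, if the $z_k$ come from a spread set and $\varphi$ is standard, the right side is equivalent to $\M\models\varphi[a]$.}

\stmt{Proof.} We show by induction on $\varphi\leq e$ that $\langle\varphi,a\rangle\in S$ iff $\Val(\varphi,a;z_{k+1},\dots,z_r)$, whenever the depth of $\varphi$ is at most $r-k$ and the values of $a$ are at most $z_k$. Only an $\M$-finite part of $S$ is involved, so the induction can be done in $\M$. The atomic and propositional cases are immediate. If $\varphi=\exists v\,\psi$, then $\langle\varphi,a\rangle\in S$ iff it has a witness below $z_{k+1}$, and we apply the hypothesis to $\psi$ and $k+1$.\eop

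To apply the lemma to all standard formulae at once, we need blocks of nonstandardly many elements of $I$. With bounded induction the order type of $I$ may be a proper cut, and there may be no single nonstandard block length that is available everywhere. Binary approximations to the cut solve this problem.

\stmt{3.3.~Theorem.} \textit{Let $I$ be a spread class with no final segment of order type $\omega$. Then a piecewise coded partial satisfaction class is definable in $(\M,I)$.}

\stmt{Proof.} Let $K=\{|I\cap[0,x)|:x\in M\}$, with cardinalities computed in $\M$. This is an initial segment of $M$ with no last element. For $k\in K$ let $i_k$ be the element of $I$ that has exactly $k$ predecessors in $I$.

\stmt{Claim.} \textit{There is a cofinal $E\subseteq K$, definable in $(\M,I)$, such that $E\cap[0,k]$ is $\M$-finite for each $k\in K$, and distinct elements of $E$ are a nonstandard distance apart.}\medskip

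If $K$ is closed under adding some nonstandard $c$, take the multiples of $c$ in $K$. Suppose there is no such $c$. Then the nonstandard $j$ are exactly those for which $K$ is not closed under adding $2^j$. For each of them, $K$ contains a largest multiple $u_j$ of $2^j$. Put
\[
E=\{u_j:j\text{ nonstandard}\}.
\]
If $j\leq j'$, then $u_{j'}$ is the largest multiple of $2^{j'}$ not exceeding $u_j$. Hence
\[
E\cap[0,u_j]=\{2^{j'}\lfloor u_j/2^{j'}\rfloor:j'\geq j\},
\]
which is $\M$-finite. Any two elements of $E$ differ by a multiple of $2^j$ for some nonstandard $j$. Finally, let $k\in K$. By the hypothesis on $I$ there is a nonstandard $d$ with $k+d\in K$. Choose a nonstandard $j$ with $2^j\leq d$. The interval $(k,k+d]$ contains a multiple of $2^j$, so $u_j>k$. This proves the claim.\medskip

It follows that $D=\{i_k:k\in E\}$ is an unbounded class. Given an instance $x=\langle\varphi,a\rangle$, let $d<d'$ be the first two elements of $D$ above $x$, and let $z_0<\dots<z_r$ enumerate $I\cap[d,d']$. Put $x\in T$ iff the depth of $\varphi$ is at most $r$ and $\Val(\varphi,a;z_1,\dots,z_r)$ holds. A bounded part of $T$ depends only on bounded parts of $D$ and $I$, so $T$ is a class. Since $r$ is always nonstandard, Lemma 3.2 shows that $T$ is correct on all standard formulae.\eop

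\stmt{3.4.~Lemma.} \textit{Let $I$ be a spread class that has a final segment of order type $\omega$.}

\stmt{(a)} \textit{If $(\M,I)\models\BS_1(I)$, then $\M$ is recursively saturated.}

\stmt{(b)} \textit{If $\M$ is recursively saturated, it has a piecewise coded partial satisfaction class.}

\stmt{Proof.} (a) Let $\{\varphi_n(x,b):n\in\omega\}$ be recursive and finitely satisfiable. Choose a final segment $\{z_k:k\in\omega\}$ of $I$, listed in increasing order, with $b\ll z_0$. Every finite part of the type is then realized below $z_0$. Let $\chi(x,y)$ be the $\Sigma_1(I)$-formula saying:

\begin{quote}
there is a code for the set $I\cap[z_0,y]=\{z_0<\dots<z_r\}$, and there is $n\leq r$ such that $\varphi_n$ has depth at most $r$ and $\Val(\varphi_n,(x,b);z_1,\dots,z_r)$ fails.
\end{quote}

\noindent Here $r$ is standard for every $y$. By Lemma 3.2, if $x<z_0$ and $\chi(x,y)$ holds, then $x$ fails one of $\varphi_0,\dots,\varphi_r$. If the type were omitted, the same lemma would give $\forall x<z_0\,\exists y\,\chi(x,y)$. Collection would bound $y$, and hence $r$, so that some finite part of the type would be omitted below $z_0$. This is a contradiction.\medskip

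(b) Let $0=b_0<b_1<\cdots$ be a cofinal $\omega$-sequence. By recursive saturation there are $\M$-finite sets $t_n\subseteq[b_n,b_{n+1})$ such that an instance of a standard formula lying in $[b_n,b_{n+1})$ belongs to $t_n$ iff it is true. Take the union of the $t_n$.\eop

The last lemma of this section goes in the opposite direction.

\stmt{3.5.~Lemma.} \textit{If $\M$ is tall and has a piecewise coded partial satisfaction class $T$ that is not inductive, then $\M$ has a spread class.}

\stmt{Proof.} Some relation definable in $(\M,T)$ is not a class. By considering a shortest formula that defines such a relation, we find a class $Q(x,y)$ and a number $d$, necessarily nonstandard, such that $\{x<d:\exists y\,Q(x,y)\}$ is not $\M$-finite. Let $Y$ be the set of $y>d$ that are the least solution of $Q(x,y)$ for some $x<d$. Then $Y$ is a class, and each bounded part of it has at most $d$ elements. It is unbounded, since otherwise the quantifier $\exists y$ above could be bounded.

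For $y\in Y$ let $y^+$ be its successor in $Y$. Let $w(y)$ be the least $n<d$ such that the instance ``$F_n(y)\leq y^+$'' is not in $T$, or $d$ if there is none. The graph of $w$ is a class, and $w(y)$ is nonstandard iff $y\ll y^+$. So every unbounded subset of
\[
Z=\{y\in Y:w(y)\text{ is nonstandard}\}
\]
is spread.

The set $Z$ is unbounded. Indeed, given $y\in Y$, choose $y'\in Y$ with $y\ll y'$. If $Z$ missed $[y,y')$, the maximum $n$ of $w$ on $Y\cap[y,y')$ would be standard, and $u^+<F_n(u)$ would hold throughout that set. The set has at most $d<y$ elements, so $y'$ would be at most the result of applying $F_n$ to $y$ exactly $y$ times. This contradicts $y\ll y'$.

If $\{y\in Y:w(y)\geq c\}$ is unbounded for some nonstandard $c$, it is the required class. Otherwise let
\[
I=\{y\in Y:w(y)\geq w(y')\text{ for all }y'>y\text{ in }Y\}.
\]
As $Z$ is unbounded, $I\subseteq Z$. Given $b$, choose $z\in Z$ above $b$, and then $b'>z$ such that $w(y)<w(z)$ for all $y>b'$ in $Y$. The maximum of $w$ on $Y\cap[z,b']$ is attained at a member of $I$, so $I$ is unbounded. For $y\leq b$ the quantifier over $y'$ in the definition of $I$ may be restricted to $y'\leq b'$, so $I$ is a class.\eop

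\heading{4.~MAIN RESULTS}

We now pass from standard formulae to a nonstandard level, and deduce Theorem A (see Theorem 4.4). The formulae $W_n$ in the next proof are finite approximations to a game, a classical tool; for their use with satisfaction classes see Kossak and Kotlarski \cite{KK}. The additional idea is to let the failure of $T$ decide how many rounds remain to be played.

\stmt{4.1.~Theorem.} \textit{Suppose $\M$ has a spread class $I$ and a piecewise coded partial satisfaction class $T$. Then, for some nonstandard $e$, a piecewise coded $e$-satisfaction class is definable in $(\M,I,T)$.}

\stmt{Proof.} An \textit{$e$-condition} is an $\M$-finite function $p$ from a set of $e$-instances to $\{0,1\}$ such that for each $x=\langle\varphi,a\rangle$ in its domain:

\begin{itemize}
\item if $\varphi$ is atomic, $p(x)$ is its truth value;
\item if $\varphi$ is a negation or a disjunction, $p$ is defined at the instances of its immediate subformulae under $a$, and $p(x)$ follows the truth table;
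\item if $\varphi=\exists v\,\psi$, then $p(x)=1$ iff $p(\langle\psi,a[v:=w]\rangle)$ is defined and equal to $1$ for some $w$.
\end{itemize}

\noindent Write $p\lhd_e q$ if $p\subseteq q$ are $e$-conditions and $q$ is defined at every $e$-instance $x\leq p$. Define $\LA$-formulae by
\begin{align*}
W_0(e,p)&:=\text{``$p$ is an $e$-condition''},\\
W_{n+1}(e,p)&:=\forall x\,\exists q>x\,\bigl(p\lhd_e q\wedge W_n(e,q)\bigr).
\end{align*}
By induction, $W_{n+1}$ implies $W_n$. The sequence of these formulae is primitive recursive, so it continues through all $n\in M$. Let $R(n,e,p)$ mean that the instance $W_m(e,p)$ belongs to $T$ for every $m\leq n$. Then $R$ is a class, it is preserved when $n$ is lowered, and
\begin{equation}
R(n,e,p)\iff\M\models W_n(e,p)\qquad\text{for all }n\in\omega\text{ and }e,p\in M.\tag{$\ast$}
\end{equation}

\stmt{Choice of $e$.} Suppose first that $e$ is standard, and so large that some formula below $e$ has a free variable. Then the $e$-instances are unbounded. Call an $e$-condition \textit{correct} if all its values are the actual truth values in $\M$. Each $\M$-finite set of $e$-instances lies in the domain of a correct condition: close it under immediate propositional subinstances and under least witnesses for true existential instances, which takes finitely many rounds. Thus each correct $p$ has arbitrarily large correct $q$ with $p\lhd_e q$. It follows that correct conditions, the empty one included, satisfy all $W_n$ with $n\in\omega$.

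So $R(e,e,\varnothing)$ holds for all large standard $e$. By overspill we may fix a nonstandard $e$ with $R(e,e,\varnothing)$.

\stmt{The clock.} Let $G(b)$ be the second element of $I$ above $\max(b,e)$, so that $\max(b,e)\ll G(b)$. The restriction of $G$ to any $[0,b]$ is $\M$-finite. Say that $b$ is \textit{$n$-good} if:

\cond{1} at every $n$-instance $x\leq b$, $T$ obeys Tarski's clause in the modified form that counts only witnesses below $G(b)$;

\cond{2} for every $p\leq b$ with $R(n+1,e,p)$ there is $q$ such that $b<q<G(b)$, $p\lhd_e q$ and $R(n,e,q)$.\medskip

\noindent This relation between $b$ and $n$ is a class. If $n$ is standard, every $b$ is $n$-good. For (1), the least witness of a true instance $x$ is a parameter-free definable function of $x$. For (2), $(\ast)$ gives some $q>b$ with $p\lhd_e q$ and $W_n(e,q)$, and the least one is a parameter-free definable function of $e,p,b$. Both numbers are therefore below $G(b)$.

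Let $g(b)$ be the largest $m\leq e$ such that every $b'\leq b$ is $n$-good for every $n\leq m$. Then $g$ is nonincreasing, its graph is a class, and all its values are nonstandard.

\stmt{Case 1: $g$ has a least value $m$.} Then every $b$ is $m$-good. Since $G$ is unbounded, (1) shows that $T$ is itself an $m$-satisfaction class, and $m$ is nonstandard.

\stmt{Case 2: $g$ has no least value.} Consider the class
\[
P=\{p:R(g(p),e,p)\}.
\]
It contains $\varnothing$, because $g(\varnothing)\leq e$. Let $p\in P$. Choose $b\geq p$ with $g(b)<g(p)$, and put $n=g(b)$. Then $R(n+1,e,p)$ holds and $b$ is $n$-good. So (2) gives $q>b$ with $p\lhd_e q$ and $R(n,e,q)$. Since $g(q)\leq g(b)=n$, we have $q\in P$.

Lemma 2.1.2 now gives an unbounded class $C$ whose consecutive elements are related by $\lhd_e$. Its members are $e$-conditions, and induction along its bounded parts shows that it is a chain under inclusion. If $p\in C$, the next element of $C$ is defined at all $e$-instances $x\leq p$. Hence $\bigcup C$ is defined at every $e$-instance, and
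\[
S=\{x:p(x)=1\text{ for some }p\in C\}
\]
is a class. Any finitely many $e$-instances lie in the domain of a single member of $C$. So the definition of an $e$-condition shows that $S$ is an $e$-satisfaction class.\eop

The remaining step is known. It is the easy, piecewise coded case of the method of \cite{LW} and \cite{KW}, and we prove it in the form that we need.

\stmt{4.2.~Lemma.} \textit{Let $S$ be a piecewise coded $e$-satisfaction class, with $e$ nonstandard. Then there is an inductive partial satisfaction class $X$ such that every subset of $M$ definable in $(\M,X)$ has the form $\{x:\langle\psi,a[v:=x]\rangle\in S\}$ for some $\psi$, $a$ and $v$.}

\stmt{Proof.} In $\M$, list the formulae in increasing order as $\varphi_0,\varphi_1,\dots$, and let $\delta_i(v_0)$ say that the first coordinate of $v_0$ is $\varphi_i$. Put
\[
\tau_{r,r}:=\neg(v_0=v_0),\qquad
\tau_{r,i}:=(\delta_i\wedge\varphi_i^\circ)\vee(\neg\delta_i\wedge\tau_{r,i+1})\quad(i<r).
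\]
For an $\LA(X)$-formula $\chi$ not containing $v_0$, let $\chi_r$ result from replacing each atomic subformula $t\in X$ by $\exists v_0\,(v_0=t\wedge\tau_{r,0})$. If $r$ is standard, then $\chi_r\leq e$ for all $\chi\leq r$. By overspill, fix a nonstandard $r$ with the same property, and let $X=\tau_{r,0}^S$.

Let $x=\langle\varphi_i,a\rangle$ with $i$ standard. Finitely many applications of Tarski's clauses show that $x\in X$ iff $\M\models\varphi_i^\circ(x)$, that is, iff $\M\models\varphi_i[a]$. So $X$ is a partial satisfaction class. External induction on standard $\chi$ gives
\[
(\M,X)\models\chi[a]\iff\langle\chi_r,a\rangle\in S.
\]
Hence the sets definable in $(\M,X)$ have the stated form. They are all classes, so $X$ is inductive.\eop

\stmt{4.3.~Corollary.} \textit{If $I$ is a spread class with no final segment of order type $\omega$, then an inductive partial satisfaction class is definable in $(\M,I)$.}

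\stmt{Proof.} Apply Theorem 3.3, Theorem 4.1 and Lemma 4.2 in turn.\eop

\stmt{4.4.~Theorem.} \textit{For every model $\M$ of $\PA$, these conditions are equivalent.}

\cond{i} \textit{$\M$ is nonstandard and has an inductive partial satisfaction class.}
\cond{ii} \textit{$\M$ expands to $\PAI$.}
\cond{iii} \textit{$\M$ expands to $\PAI_0+\BS_1(I)$.}
\cond{iv} \textit{$\M$ is recursively saturated and expands to $\PAI_0$.}
\cond{v} \textit{$\M$ is recursively saturated and has a spread class.}
\cond{vi} \textit{$\M$ is tall and has a piecewise coded partial satisfaction class.}\medskip

\noindent\textit{If $\M$ has uncountable cofinality, recursive saturation may be omitted from $(iv)$ and $(v)$.}

\stmt{Proof.} $(i)\Rightarrow(ii)$ is Theorem 2.3.2(a), and $(ii)\Rightarrow(iii)$ holds because induction implies collection.

In a model of $\PAI_0$ the set $I$ is a spread class, which gives $(iv)\Rightarrow(v)$. For $(iii)\Rightarrow(iv)$, use Lemma 3.4(a) if $I$ has a final segment of order type $\omega$, and Corollary 4.3 if it has none. The same case distinction gives $(v)\Rightarrow(vi)$, by Lemma 3.4(b) and Theorem 3.3.

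For $(vi)\Rightarrow(i)$, let $T$ be the given class. If $T$ is inductive we are done. Otherwise Lemma 3.5 supplies a spread class, and Theorem 4.1 and Lemma 4.2 apply.

Finally, in a model of uncountable cofinality no unbounded set has a final segment of order type $\omega$. There any spread class yields $(i)$, by Corollary 4.3.\eop

\stmt{4.5.~Corollary.} \textit{For each $n\geq1$, the models of $\PA$ that expand to $\PAI_n$ are exactly those that expand to $\PAI$.}

\stmt{Proof.} $\IS_1(I)$ proves $\BS_1(I)$ \cite[Section I.2]{HP}, so Theorem 4.4 applies.\eop

\begin{itemize}
\item Question 6.4 of \cite{E} asks whether every model of $\PA$ has an elementary end extension that expands to $\PAI_n$ but not to $\PAI_{n+1}$. The answer is negative for every $n\geq1$. It is positive for $n=0$, by Corollary 4.5 and \cite[Theorem 6.2]{E}. Question 6.5 asks for a model that expands to every $\PAI_n$ but not to $\PAI$. There is none.
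\end{itemize}

\stmt{4.6.~Remark.} Each hypothesis in Theorem 4.4 mentioned below is needed.

\stmt{(a)} By \cite[Theorem 6.2]{E}, some models expand to $\PAI_0$ but not to $\PAI$. So collection cannot be dropped from $(iii)$, and recursive saturation cannot in general be dropped from $(iv)$ or $(v)$.

\stmt{(b)} $\PAI_0$ cannot be replaced by $\PAI^-$ in $(iv)$, even in uncountable cofinality. Every recursively saturated model expands to $\PAI^-$: take the elements that satisfy all the formulae of Theorem 2.3.3. But Kaufmann \cite{Kauf} and Shelah \cite{Sh} constructed $\omega_1$-like recursively saturated models in which every class is definable. By Tarski's theorem these fail $(i)$.

\stmt{(c)} In $(vi)$, ``tall'' cannot be weakened to ``nonstandard''. Let $S$ be an inductive partial satisfaction class on $\N$, and let $a\in N$ be nonstandard. The $x$ for which $a\ll x$ fails form an elementary initial segment $\M$ of $\N$, and $S\cap M$ is a piecewise coded partial satisfaction class on it. But $\M$ is not tall, so it fails $(i)$.\footnote{Theorem 5.1(a) of \cite{E} includes $\UTB_0(c)$ among the theories that define a model of $\PAI$ over their own arithmetic. If the subscript means bounded induction, this example shows that an extra hypothesis is required. We do not use that statement.}

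\heading{5.~DEFINITIONAL EQUIVALENCE OF $\PAI$ AND $\UTB(c)$}

In this section we prove Theorem B. We code each kind of expansion into the other, and combine the two codings by the Schr\"oder--Bernstein argument. Friedman and Visser \cite{FV} obtain definitional equivalences by running that argument on the elements of a model. Here it runs on expansions, which is possible because both decodings are oracle computations.

\begin{itemize}
\item An \textit{operator} is a map $X\mapsto H(X)$ on subsets of $M$ given by a fixed parameter-free $\LA(X)$-formula. Operators preserve inductiveness. For an oracle program $\Phi$, we write $\Phi(Z)=X$ if, in $(\M,Z)$, the program computes the characteristic function of $X$ from the oracle $Z$. We abbreviate $(\M,X)\models U$ to $X\models U$.
\end{itemize}

\stmt{5.1.~Definition.} Let $U$ and $V$ be $\LA(X)$-theories containing $\PA(X)$. A \textit{coding} of $U$ in $V$ consists of an operator $H$ and a standard oracle program $\Phi$ such that, for every $\M$ and every inductive $X\subseteq M$:

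\cond{1} $X\models U$ iff $H(X)\models V$;
\cond{2} if $X\models U$, then $\Phi(H(X))=X$.

\stmt{5.2.~Lemma.} \textit{If each of $U_0$ and $U_1$ has a coding in the other, then they are definitionally equivalent over $\PA$.}

\stmt{Proof.} Let $(H_i,\Phi_i)$ code $U_i$ in $U_{1-i}$. Call $X$ the \textit{$i$-predecessor} of $Z$ if $\Phi_i(Z)=X$ and $H_i(X)=Z$. Suppose $Z\models U_{1-i}$. An $i$-predecessor of $Z$ is inductive, so it satisfies $U_i$ by (1). Together with (2), this shows that $Z$ has an $i$-predecessor iff $Z=H_i(X)$ for some $X\models U_i$.

For $Z\models U_j$, consider the sequence
\[
Z_0=Z,\quad Z_1=\Phi_{1-j}(Z_0),\quad Z_2=\Phi_j(Z_1),\quad Z_3=\Phi_{1-j}(Z_2),\ \dots
\]
It makes sense for all $n\in M$, as far as the computations are total. Indeed, $Z_n$ is computed from $Z$ by a program $\pi_n$ that depends primitive recursively on $n$: the program $\pi_{n+1}$ runs the appropriate $\Phi_i$ and answers its oracle questions by running $\pi_n$.

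Let $\ell_j(Z)$ be the least $n\in M$ for which $\pi_{n+1}$ fails to compute the appropriate predecessor of $Z_n$, or $\infty$ if there is no such $n$. Since $H_0$ and $H_1$ are two fixed formulae, $\ell_j(Z)$ is uniformly definable in $(\M,Z)$. If $X\models U_i$, then induction in $(\M,X)$ shows that the sequence for $H_i(X)$ consists of $H_i(X)$ followed by the sequence for $X$. Hence
\[
\ell_{1-i}(H_i(X))=\ell_i(X)+1,
\]
where $\infty+1=\infty$. Moreover, every $Z\models U_{1-i}$ with $\ell_{1-i}(Z)>0$ is such an $H_i(X)$.

Count $\infty$ as neither even nor odd. Then $H_0$ maps the $X\models U_0$ with $\ell_0(X)$ even or $\infty$ bijectively onto the $Y\models U_1$ with $\ell_1(Y)$ odd or $\infty$, and its inverse is $\Phi_0$. Likewise $\Phi_1$ maps the $X\models U_0$ with $\ell_0(X)$ odd bijectively onto the $Y\models U_1$ with $\ell_1(Y)$ even, and its inverse is $H_1$. The union of these two bijections and its inverse are both operators.\eop

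We identify a pair $(T,c)$ with the set $\{2c\}\cup\{2t+1:t\in T\}$, so that $\UTB(c)$ becomes an $\LA(X)$-theory.

\stmt{5.3.~Definition.}

\stmt{(a)} Let $I$ be unbounded and satisfy $\IS_1(I)$. Following \cite[Theorem 4.1]{E}, put $\langle\varphi,a\rangle\in\sigma(I)$ iff $\Val(\varphi,a;z_1,\dots,z_r)$, where $r$ is the depth of $\varphi$, and $z_0<\dots<z_r$ are the first $r+1$ elements of $I$ above $\varphi$ and the values of $a$. If $I$ is spread, $\sigma(I)$ is a partial satisfaction class by Lemma 3.2.

\stmt{(b)} A set $J$ is \textit{$n$-indiscernible for $S$} if, for each formula $\varphi\leq n$, either all or none of the instances that assign an increasing tuple from $J$ to the free variables of $\varphi$ belong to $S$.

\stmt{5.4.~Lemma.} \textit{$\PAI$ has a coding in $\UTB(c)$.}

\stmt{Proof.} Let $I$ be inductive. If it is bounded, put $H(I)=\varnothing$, which represents no pair. Otherwise let $c$ be the largest $n\leq\min I$ such that $\sigma(I)$ is an $n$-satisfaction class and $I$ is $n$-indiscernible for $\sigma(I)$. If $c$ is nonstandard, then $I\models\PAI$. Conversely, if $I\models\PAI$, then $\min I$ is nonstandard and every standard $n$ qualifies, so $c$ is nonstandard.

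Let $\nu_c(v)$ be the formula $v=v$ preceded by $c$ negation signs. Let $T$ consist of the sentences $\nu_c(\dot x)$ with $x\in I$, together with the sentences $\chi$, not of the form $\nu_c(\dot x)$, for which $\langle\chi,\varnothing\rangle\in\sigma(I)$. Put $H(I)=(T,c)$.

If $H(I)\models\UTB(c)$, then $c$ is nonstandard, so $I\models\PAI$. Now suppose $I\models\PAI$, and let $\varphi(v)$ be standard. The sentence $\varphi(\dot x)$ has only finitely many connectives, so it is not of the form $\nu_c(\dot y)$. Its code is at least $x$, and $\Val(\varphi(\dot x),\varnothing;\overline z)$ is equivalent to $\Val(\varphi,x;\overline z)$. By Lemma 3.2, $\varphi(\dot x)\in T$ iff $\M\models\varphi(x)$. Thus $H(I)\models\UTB(c)$.

The decoding program finds $c$ and, on input $x$, asks whether $\nu_c(\dot x)\in T$.\eop

In the other direction, no standard formula may distinguish between the elements that carry the code. We store the information in a form that can be read only with a nonstandard formula, and space the indiscernibles widely enough to evaluate that formula.

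\stmt{5.5.~Lemma.} \textit{$\UTB(c)$ has a coding in $\PAI$.}

\stmt{Proof.} Let $Y$ be inductive. If it represents no pair $(T,c)$, put $H(Y)=\varnothing$. Otherwise let $S$ be the set of instances $x=\langle\varphi,a\rangle$ with $\varphi^\circ(\dot x)\in T$. Let $n\leq c$ be largest such that $S$ is an $n$-satisfaction class and
\[
\varphi(\dot x)\in T\iff\langle\varphi,x\rangle\in S
\]
for all $x$ and all $\varphi\leq n$ with one free variable. Then $n$ is nonstandard iff $Y\models\UTB(c)$.

Let $m\leq n$ be largest such that, for some $\theta\leq n$, the set $\theta^S$ is unbounded and $m$-indiscernible for $S$. If there is no such $m$, put $H(Y)=\varnothing$. Otherwise take the least such $\theta$ and let $J=\theta^S$. Working in $(\M,Y)$, let $j_0$ be the least element of $J$ above $\theta$. Let $j_{k+1}$ be the least $j\in J$ that is $n$-far from $j_k$ for $S$ and satisfies
\begin{equation}
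|J\cap[0,j)|\text{ is odd}\iff k\in Y.\tag{$\dagger$}
\end{equation}
Such a $j$ exists by collection and the unboundedness of $J$. Put
\[
H(Y)=\{\langle\theta,j_k\rangle:1\leq k\in M\}.
\]

Suppose $Y\models\UTB(c)$. By Theorem 2.3.3, $m$ exists and is nonstandard, so $J\models\PAI$. By Theorem 2.3.2(b), the $j_k$ with $k\geq1$ are indiscernible over the parameter $\theta<j_0$. Hence $H(Y)\models\PAI$.

With oracle $H(Y)$, a program can read off $\theta$ and the sequence $j_1,j_2,\dots$. It can then decide $J$. Given $x$, it finds $k\geq1$ with $x\leq j_k$, and Lemma 3.2 gives
\[
x\in J\iff\Val(\theta,x;j_{k+1},\dots,j_{k+r}),
\]
where $r$ is the depth of $\theta$. Finally it decides $Y$ by $(\dagger)$.

Suppose instead that $Y\not\models\UTB(c)$ and $H(Y)\neq\varnothing$. Then $n$ and $\theta$ are standard, and $S$ agrees with true satisfaction on $n$-instances. So $J$ and $j_0$ are parameter-free definable in $\M$. The same holds for $j_1$, whether or not $0\in Y$. The least element of $H(Y)$ is thus parameter-free definable, and $H(Y)\not\models\PAI$.\eop

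\stmt{5.6.~Theorem.} \textit{$\PAI$ and $\UTB(c)$ are definitionally equivalent over $\PA$. In particular they are bi-interpretable, and each is a retract of the other.}

\stmt{Proof.} Combine Lemmas 5.2, 5.4 and 5.5.\eop

\stmt{5.7.~Remark.} The theorem remains true if $\UTB(c)$ also requires $T$ to contain only sentences. The set $T$ of Lemma 5.4 has this property, and in Lemma 5.5 one puts $H(Y)=\varnothing$ when it fails.

\heading{6.~FULL SATISFACTION CLASSES}

Let $\alpha$ be the sentence ``$\sigma(I)$ is a full satisfaction class''. Enayat showed that a nonstandard model expands to $\PAI+\alpha$ iff it has an inductive full satisfaction class \cite[Theorem 4.12]{E}. We refine this level by level, and show that neither Corollary 4.5 nor Theorem 5.6 has an analogue for $\PAI+\alpha$.

\stmt{6.1.~Theorem.} \textit{Let $n\geq1$. A nonstandard $\M$ expands to $\PAI_n+\alpha$ iff it has a full satisfaction class $S$ with $(\M,S)\models\IS_n(S)$.}

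\stmt{Proof.} We use the standard fact that if $X$ satisfies $\IS_n(X)$, with $n\geq1$, and $Z$ is $\Delta_1(X)$, then $Z$ satisfies $\IS_n(Z)$. One direction follows at once, since $\sigma(I)$ is $\Delta_1(I)$.

Conversely, let $S$ be given. By Lemma 4.2 and Theorem 2.3.2(a) there is a $\Delta_1(S)$ set $J$ with $(\M,J)\models\PAI$. Let $i_0=\min J$, and let $i_{k+1}$ be the least element of $J$ that is $i_k$-far from $i_k$ for $S$. This step is $\Delta_1(S)$, and it is always possible by $\BS_1(S)$. So $\IS_1(S)$ carries out the recursion, and $I=\{i_k:k\in M\}$ is an unbounded $\Delta_1(S)$ subset of $J$. Hence $(\M,I)\models\PAI_n$. By Lemma 3.2, $\sigma(I)$ and $S$ agree on all instances, so $\alpha$ holds.\eop

\stmt{6.2.~Corollary.} \textit{For each $n\geq1$, some countable model of $\PA$ expands to $\PAI_n+\alpha$ but not to $\PAI_{n+1}+\alpha$. In particular, $\PAI_n$ does not prove $\PAI_{n+1}$.}

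\stmt{Proof.} Let $\gamma_n$ be a $\Pi_{n+2}(S)$-sentence axiomatizing $\IS_n(S)$ together with ``$S$ is a full satisfaction class''. It implies $\PA$. The theory $\IS_{n+1}$ proves that every true $\Pi_{n+2}$-sentence is consistent \cite[Section I.4]{HP}, and this relativizes to an extra predicate. So $\gamma_{n+1}$ proves $\mathrm{Con}(\gamma_n)$. By G\"odel's second incompleteness theorem, $\gamma_n+\neg\mathrm{Con}(\gamma_n)$ has a countable model, which is necessarily nonstandard. Apply Theorem 6.1 to its arithmetical part.\eop

The last assertion settles the parenthetical part of \cite[Question 6.4]{E}. The next theorem answers \cite[Question 5.11]{E}. Its proof uses Visser's argument for the solidity of $\PA$, as presented in \cite[Theorem 5.4]{E}.

\stmt{6.3.~Theorem.} \textit{$\PAI+\alpha$ is not a retract of $\CT(c)$.}

\stmt{Proof.} Let $S$ be an inductive full satisfaction class on a countable nonstandard $\M$, and define $i_k$ as in Theorem 6.1. Take a generic $Z\subseteq M$, so that $(\M,S,Z)$ satisfies full induction and $Z$ is not definable in $(\M,S)$ \cite[Chapter 6]{KS}. Put
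\[
I=\{i_{2k}:k\in M\}\cup\{i_{2k+1}:k\in Z\}.
\]
By Lemma 3.2, $\sigma(I)$ agrees with $S$ on all instances. So $(\M,I)\models\PAI+\alpha$, while $I$ is not definable in $(\M,S)$.

Suppose that $(\M,I)$ interprets $(\N,T,c)\models\CT(c)$, that the latter interprets $(\M^*,I^*)$, and that $f:(\M,I)\to(\M^*,I^*)$ is an isomorphism definable in $(\M,I)$. Full induction gives embeddings $h_0:\M\to\N$ and $h_1:\N\to\M^*$ onto initial segments, definable in $(\M,I)$ and $(\N,T,c)$ respectively. Induction in $(\M,I)$ shows that $h_1\circ h_0=f$, so both embeddings are onto.

Identify $\N$ with $\M$ by $h_0$. Then $T$ is definable in $(\M,I)$, and induction on formulae there shows that $T$ is the set of sentences satisfied according to $\sigma(I)$. So $T$ is definable in $(\M,S)$. But $I=h_1^{-1}(I^*)$ is definable in $(\M,T,c)$, and hence in $(\M,S)$. This is a contradiction.\eop

Corollary 4.3 defines a satisfaction class from $I$ itself, whereas Lemma 3.4(b) makes an external sequence of choices. This leaves one case of definability undecided.

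\stmt{6.4.~Question.} \textit{Suppose $(\M,I)\models\PAI_0+\BS_1(I)$ and $I$ has order type $\omega$. Must an inductive partial satisfaction class be definable in $(\M,I)$?}

\end{document}
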